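\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}

\begin{document}
\title{Transcendence of Unit Root $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the field generated by the coefficients of Dwork's unit root $L$-function and of its analogues of higher slope. For a family with almost simple monodromy, a generic slope other than the mean slope, and a sufficiently divisible power, we show that this field has infinite degree over $\Q$. The $L$-function is then not rational and satisfies no algebraic differential equation. Liu and Wan proved non-rationality for the universal elliptic curve and recorded the case of Kloosterman sums as open. For hyperkloosterman sums we decide the question in every rank, characteristic, slope and power. We also treat the mirror quintic and other families of hypersurfaces.
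\end{abstract}
\maketitle

\section{Slope $L$-functions}

Let $X$ be a smooth, geometrically connected variety over a finite field $\F_q$ of characteristic $p$. Let $\cF$ be a lisse $\Qb_\ell$-sheaf of rank $r$ on $X$, where $\ell\ne p$, and let $\rho:\pi_1(X)\to GL_r(\Qb_\ell)$ be its monodromy representation. We fix embeddings of $\Qb$ in $\C$, in $\Qb_\ell$ and in $\C_p$. We write $|\cdot|$ for the complex absolute value and $\ord$ for the $p$-adic valuation with $\ord q=1$. By a \emph{Weil number} we mean an algebraic number which is a unit away from $p$ and whose complex conjugates all have the same absolute value, an integral power of $q^{1/2}$.

For $x\in X(\F_{q^n})$ let $\Fr_x$ be the image under $\rho$ of a geometric Frobenius element at $x$ relative to $\F_{q^n}$. We refer to its eigenvalues as the \emph{eigenvalues at $x$}. If $x$ is regarded as a point over $\F_{q^{nj}}$, they are raised to the $j$-th power. We call $\cF$ \emph{admissible} if the following hold.
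\begin{itemize}
\item[(a)] The characteristic polynomials of all the $\Fr_x$ have coefficients in one number field $E$.
\item[(b)] For some integer $w$, every eigenvalue $\alpha$ at a point of $X(\F_{q^n})$ is a Weil number of absolute value $q^{nw/2}$.
\item[(c)] The numbers $\ord(\tau\alpha)/n$, with $n$ and $\alpha$ as in (b) and $\tau\in\Gal(\Qb/\Q)$, form a finite set.
\end{itemize}
Every subquotient of the $i$-th relative cohomology of a smooth projective family is admissible, by \cite{De1,De2}, by \cite{KM}, and by the Dieudonn\'e--Manin classification. When $X$ is a curve, (c) follows from (a) and (b) by results of Lafforgue and Chin \cite[Theorems 3.1 and 3.2]{Ch}.

Assume $\cF$ admissible. The \emph{slope} of an eigenvalue $\alpha$ at $x\in X(\F_{q^n})$ is $\ord(\alpha)/n$. For $s\in\Q$ and $k\in\Z$ put
\[ S_n=\sum_{x\in X(\F_{q^n})}\ \sum_{\alpha}\alpha^k,\qquad
L_s(k,T)=\exp\bigg(\sum_{n\ge1}S_n\frac{T^n}{n}\bigg)\in\Qb[[T]], \]
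where $\alpha$ runs over the eigenvalues of slope $s$ at $x$, with multiplicity. Thus $L_s(k,T)$ is the Euler product of the factors $(1-\alpha^kT^{\deg x})^{-1}$, and $L_0(k,T)$ is the $k$-th power unit root $L$-function. The coefficients of $L_s(k,T)$ generate the same field as the $S_n$. Enlarging $\F_q$ replaces $(S_n)$ by a subsequence, so we may do this freely when proving that the field is infinite over $\Q$.

Dwork \cite{Dw} conjectured, and Wan \cite{W1,W2} proved, that these series are $p$-adic meromorphic when the eigenvalues come from an overconvergent $F$-crystal. Much less is known about whether they can be rational. Wan \cite[\S1]{W1} describes the unit root $L$-functions of hyperkloosterman sums as transcendental, without proof, and Haessig \cite[\S1]{H1} raises the question of cancellation between their zeros and poles in rank two. Liu and Wan \cite{LW} proved non-rationality for the universal ordinary elliptic curve with level structure. They note in \cite[Remark 3.10]{LW} that the corresponding statement for Kloosterman sums is expected but unknown. In rank two and characteristics $2$ and $3$, Haessig \cite{H2} has since given the Kloosterman case a modular interpretation. We know of no earlier proof of non-rationality for a family unrelated to elliptic curves.

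Let $H$ be the identity component of the geometric monodromy group of $\cF$. We say that $\cF$ is \emph{of simple type} if $H$ is almost simple and acts irreducibly. By \cite[1.3.4]{De1} the average $\mu$ of the slopes at $x$ does not depend on $x$. A slope is \emph{generic} if it occurs at every point of some dense open subset of $X$. Our main result is the following.

\begin{theorem}\label{main}
Let $\cF$ be admissible and of simple type. There is a positive integer $N$ such that, for every generic slope $s\ne\mu$ and every nonzero $k\in N\Z$, the coefficients of $L_s(k,T)$ generate an infinite extension of $\Q$. For such $s$ and $k$ the series $L_s(k,T)$ satisfies no nontrivial algebraic differential equation over $\C_p(T)$. In particular it is neither rational nor algebraic.
\end{theorem}

Some restriction on $k$ is necessary, as we show at the end of Section 4. We will see that $N=1$ works for hyperkloosterman sums and for the mirror quintic, and that $N=2$ works for the family of all smooth hypersurfaces.

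The plan of showing that the coefficient field is infinite is that of Liu and Wan. They use Coleman's class number formula for $S_n$, the linear independence of square roots, and the fact that an imaginary quadratic field contains essentially one Weil number of given size which is a unit at the chosen prime. In higher rank one field may contain many such Weil numbers, these may be linearly dependent, and their multiplicities in $S_n$ are unknown. We use only that the multiplicities are positive. The point is that for suitable $n$ the complex arguments of the Weil numbers in a given field are all nearly proportional to their $p$-adic valuations, and this prevents cancellation.

We need some notation. Let $G=\mathbb G_m\cdot H\subseteq GL_r$. Let $\Lambda$ be the character group of a maximal torus of $G$, let $W$ be the Weyl group, and let $R\subseteq\Lambda\otimes\Q$ be the span of the roots. The weights $\chi_1,\dots,\chi_r$ of the given representation generate $\Lambda$. If $\delta$ is their average, then $\delta$ is fixed by $W$ and
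\[ \Lambda\otimes\Q=\Q\delta\oplus R,\qquad \chi_i-\delta\in R. \]
Since $H$ is almost simple, $W$ acts faithfully and irreducibly on $R$.

The image of $\rho$ normalizes $H$. By Schur's lemma the quotient by $G$ of the normalizer of $H$ in $GL_r$ embeds in the finite group of outer automorphisms of $H$. Let $m$ be the exponent of this quotient, and fix a nonzero multiple $k$ of $m$. Then $\Fr_x^k\in G$ for all $x$. Conjugating the semisimple part of $\Fr_x^k$ into the maximal torus gives a homomorphism
\[ t_x:\Lambda\longrightarrow\Qb^{\,*}, \]
and the $t_x(\chi_i)$ are the $k$-th powers of the eigenvalues at $x$. Given a number field $K\supseteq E$, let $M_x$ be the Galois extension of $K$ which they generate. The next result is proved in Section 2.

\begin{theorem}\label{split}
There is a number field $K_0\supseteq E$, independent of $k$, such that the following hold for every number field $K\supseteq K_0$.

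{\rm(i)} For every $x$ and every $\sigma\in\Gal(\Qb/K)$ there is $w_\sigma\in W$ with $\sigma\circ t_x=t_x\circ w_\sigma$. In particular $[M_x:K]\le|W|$.

{\rm(ii)} Every dense open subset of $X$ has a point $x$ with $[M_x:K]=|W|$.
\end{theorem}

We enlarge $K_0$ so that it contains all roots of unity of degree at most $r^2$ over $E$, and we take $K\supseteq K_0$ from now on. Call a point $x$ \emph{full} if $[M_x:K]=|W|$ and the slopes at $x$ are not all equal. Consider the following condition on $K$, $k$ and $s$.
\begin{itemize}
\item[(T)] If $\alpha$ and $\alpha'$ are eigenvalues of slope $s$ at full points of the same set $X(\F_{q^n})$, and $\alpha'/\alpha$ is a root of unity, then $\alpha^k=\alpha'^{\,k}$.
\end{itemize}

\begin{theorem}\label{tech}
Let $s\ne\mu$ be a generic slope, and assume {\rm(T)}. Then $S_n\notin K$ for some $n$.
\end{theorem}

Before proving this we deduce the main result from it.

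\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be $m$ times the number of roots of unity in $K_0$. A quotient of two eigenvalues has degree at most $r^2$ over $E$, so if it is a root of unity it lies in $K_0$. Hence (T) holds for all $K\supseteq K_0$ and all nonzero $k\in N\Z$. By Theorem \ref{tech} no number field contains all the $S_n$. The remaining assertions follow from the lemma below, which goes back to Hurwitz \cite{Hu}.
\end{proof}

\begin{lemma}\label{hurwitz}
If $f\in\Qb[[T]]$ satisfies a nontrivial algebraic differential equation over $\C_p(T)$, then its coefficients lie in a number field.
\end{lemma}

\begin{proof}
Elements of $\Qb[[T]]$ which are linearly dependent over $\C_p$ are linearly dependent over $\Qb$. So $P(T,f,f',\dots,f^{(h)})=0$ for some nonzero $P\in\Qb[T,y_0,\dots,y_h]$. Take $P$ of least total degree in the $y_i$. Then the operator
\[ D=\sum_i\frac{\partial P}{\partial y_i}(T,f,\dots,f^{(h)})\,\frac{d^i}{dT^i} \]
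is nonzero. Hence there are an integer $b$ and a nonzero polynomial $I$ such that $D(T^n+\cdots)=I(n)T^{n+b}+\cdots$ for all $n$. Let $g$ be another solution, with $g-f$ of exact order $n\ge h$. By Taylor's formula $D(g-f)$ is divisible by $T^{2n-2h}$, so $I(n)=0$ or $n\le b+2h$. Thus a solution which agrees with $f$ to a sufficiently high order $n_1$ equals $f$. It follows that $f$ is fixed by every automorphism of $\Qb$ which fixes $P$ and the first $n_1$ coefficients of $f$.
\end{proof}

We prepare the proof of Theorem \ref{tech} with four lemmas.

\begin{lemma}\label{full}
Let $x$ be a full point.

{\rm(i)} The map $\sigma\mapsto w_\sigma$ is an isomorphism $\Gal(M_x/K)\to W$.

{\rm(ii)} If $\chi\in\Lambda\cap R$ is nonzero, then $t_x(\chi)$ is not a root of unity.

{\rm(iii)} Regarded over any larger finite field, $x$ is still full, and $M_x$ is unchanged.
\end{lemma}

\begin{proof}
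The Galois orbit of $t_x$ has $[M_x:K]=|W|$ elements and lies in its $W$-orbit. So the two orbits coincide and $t_x$ has trivial stabilizer in $W$. This gives (i).

Now $t_x$ induces an equivariant linear map $R\to M_x^*\otimes\Q$. It is nonzero, because $\ord t_x(\chi_i-\chi_j)\ne0$ for some $i,j$. As $R$ is irreducible the map is injective, which is (ii).

Suppose that $\sigma$ fixes $t_x^j$ for some $j\ge1$. Then $t_x(w_\sigma\chi-\chi)$ is a root of unity for every $\chi\in\Lambda$. Since $w_\sigma\chi-\chi\in\Lambda\cap R$, part (ii) gives $w_\sigma=1$. This proves (iii).
\end{proof}

Let $M\ne K$ be a finite Galois extension of $K$ with group $\Gamma$. In the group ring $\Q[\Gamma]$ put
\[ e=\prod_{\Delta}\bigg(1-\frac1{|\Delta|}\sum_{\sigma\in\Delta}\sigma\bigg)=\sum_{\sigma\in\Gamma}a_\sigma\sigma, \]
where $\Delta$ runs over the nontrivial normal subgroups of $\Gamma$. The factors are central idempotents. So $e$ kills every vector fixed by some $\Delta$, and in particular $\sum a_\sigma=0$. On a faithful irreducible representation $e$ is the identity, since the vectors fixed by $\Delta$ form a proper subrepresentation. We extend the additive action of $e$ on $M$ to a $\Q$-linear map $\phi:\Qb\to M$ by
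\[ \phi(y)=e\bigg(\frac{\Tr_{M(y)/M}(y)}{[M(y):M]}\bigg). \]

\begin{lemma}\label{proj}
{\rm(i)} The map $\phi$ vanishes on every finite Galois extension $M'$ of $K$ which does not contain $M$. In particular it vanishes on $K$.

{\rm(ii)} Let $x\in X(\F_{q^n})$ be full with $M_x=M$, and let $\alpha$ be an eigenvalue of slope $s$ at $x$. Then
\[ \sum_{\sigma\in\Gamma}a_\sigma\ord\sigma(\alpha^k)=kn(s-\mu). \]
\end{lemma}

\begin{proof}
Restriction identifies $\Gal(MM'/M)$ with $\Gal(M'/M\cap M')$. So for $y\in M'$ the normalized trace of $y$ to $M$ lies in $M\cap M'$. This field is fixed by a nontrivial normal subgroup of $\Gamma$, which proves (i).

For (ii), identify $\Gamma$ with $W$ by Lemma \ref{full} and write $\alpha^k=t_x(\chi_i)$. The element $e$ kills $\delta$ and is the identity on $R$, so $e\chi_i=\chi_i-\delta$. Now apply the linear form $\ord\circ\,t_x$, which takes the value $kns$ at $\chi_i$ and $kn\mu$ at $\delta$.
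\end{proof}

The next lemma shows that $\phi$ retains only finitely many geometric progressions from the sums $S_n$.

\begin{lemma}\label{finite}
Assume {\rm(T)}, and assume that there is no point at which all the slopes equal $s$. Suppose that $[M:K]\ge|W|$. Then there are an integer $n_0\ge1$, full points $x_1,\dots,x_h\in X(\F_{q^{n_0}})$ with $M_{x_i}=M$, and eigenvalues $\alpha_i$ of slope $s$ at $x_i$, with the following property. Put $\beta_i=\alpha_i^k$. For every $j\ge1$ there are positive integers $c_{ij}$ such that
\begin{equation}\label{sum}
\phi(S_{n_0j})=\sum_{i=1}^hc_{ij}\,e(\beta_i^j).
\end{equation}
Here $h\ge1$ if $M=M_x$ for some point $x$ at which the slope $s$ occurs. Otherwise $h=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{proj}(i), a point $x$ contributes to $\phi(S_n)$ only if the slope $s$ occurs at $x$ and $M_x\supseteq M$. By Theorem \ref{split}(i) we then have $M_x=M$, and $x$ is full. Let $B_n$ be the set of pairs $(x,\alpha)$, where $x\in X(\F_{q^n})$ is such a point and $\alpha$ is an eigenvalue of slope $s$ at $x$. Thus $\phi(S_n)$ is the sum of $e(\alpha^k)$ over $B_n$, counted with the multiplicities of the eigenvalues.

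Define the \emph{profile} of $(x,\alpha)\in B_n$ to be the vector $(\ord\tau(\alpha^k)/n)_\tau$, indexed by the embeddings $\tau:M\to\Qb$. By condition (c), only finitely many profiles occur as $n$ varies. By Lemma \ref{full}(iii), $(x,\alpha)\in B_n$ implies $(x,\alpha^j)\in B_{nj}$, and the profile is the same. So there is an $n_0$ such that all the profiles occur in $B_{n_0}$. Choose one pair $(x_i,\alpha_i)\in B_{n_0}$ for each of them.

Let $(x,\alpha)\in B_{n_0j}$ have the same profile as $(x_i,\alpha_i)$. Then $\alpha^k/\beta_i^j$ is a unit at every place of $M$ above $p$. By condition (b) it is a unit at all other finite places, and its conjugates all have absolute value $1$. By Kronecker's theorem it is a root of unity. Hence $\alpha/\alpha_i^j$ is a root of unity, and (T) gives $\alpha^k=\beta_i^j$. This proves \eqref{sum}, with $c_{ij}$ the number of pairs in $B_{n_0j}$ having the $i$-th profile, counted with multiplicity. This number is positive because $(x_i,\alpha_i^j)$ is one of the pairs.
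\end{proof}

The last lemma relates complex arguments to $p$-adic valuations. It rests on the fact, familiar from Serre's theory of Frobenius tori \cite{Se1}, that a valuation defines a rational cocharacter of the group generated by a Frobenius element.

\begin{lemma}\label{phase}
Let $z_1,\dots,z_d$ be algebraic numbers of absolute value $1$, and let $\epsilon$ be real. Then the point $\big(\exp(\sqrt{-1}\,\epsilon\ord z_i)\big)_{i}$ lies in the closure of the set $\{(z_1^j,\dots,z_d^j)\mid j\ge1\}$ in $\C^d$.
\end{lemma}

\begin{proof}
The closure is a closed subgroup of $(S^1)^d$. By duality it consists of the points $(u_i)$ such that $\prod u_i^{b_i}=1$ for every $(b_i)\in\Z^d$ with $\prod z_i^{b_i}=1$. Any such $(b_i)$ satisfies $\sum b_i\ord z_i=0$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
By Theorem \ref{split}(ii) there is a point $x$ at which the slope $s$ occurs and for which $[M_x:K]=|W|$. Take $M=M_x$. Since $s\ne\mu$, Lemma \ref{finite} applies, and $h\ge1$. By Lemma \ref{proj}(ii) the numbers
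\[ \kappa_i=\sum_\sigma a_\sigma\ord\sigma\beta_i\qquad(1\le i\le h) \]
are nonzero and have the same sign.

Put $z_{i\sigma}=\sigma\beta_i/|\beta_i|$. Since $\beta_i$ is a Weil number, the $z_{i\sigma}$ are algebraic of absolute value $1$, and
\[ e(\beta_i^j)=|\beta_i|^j\sum_\sigma a_\sigma z_{i\sigma}^j. \]
As $\sum a_\sigma=0$, we have $\sum_\sigma a_\sigma\ord z_{i\sigma}=\kappa_i$. Therefore
\[ \operatorname{Im}\sum_\sigma a_\sigma\exp(\sqrt{-1}\,\epsilon\ord z_{i\sigma})=\epsilon\kappa_i+O(\epsilon^3)\qquad(\epsilon\to0). \]
Fix a small $\epsilon$ for which this is positive for every $i$, and apply Lemma \ref{phase} to the family of all the $z_{i\sigma}$. We obtain one integer $j\ge1$ such that $\operatorname{Im}e(\beta_i^j)>0$ for every $i$. By \eqref{sum}, $\phi(S_{n_0j})\ne0$. By Lemma \ref{proj}(i), $S_{n_0j}\notin K$.
\end{proof}

The same argument applies to direct sums. For the lowest slope it gives an exact criterion.

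\begin{theorem}\label{crit}
Let $\cF$ be a direct sum of admissible sheaves of simple type, each having the same Newton polygon at all points of $X$. Let $s$ be the lowest slope of $\cF$. There is a positive integer $N$ such that, for every nonzero $k\in N\Z$, the following are equivalent.

{\rm(i)} $L_s(k,T)$ is rational.

{\rm(ii)} The coefficients of $L_s(k,T)$ lie in a number field.

{\rm(iii)} Every summand in which the slope $s$ occurs has no other slope.
\end{theorem}

\begin{proof}
The sums $S_n$ are additive in $\cF$. A summand without the slope $s$ contributes nothing. A summand with no other slope contributes the $L$-function of its $k$-th Adams operation, which is rational over a number field by Grothendieck's theorem. So (iii) implies (i), and (i) implies (ii) by Lemma \ref{hurwitz}.

If (iii) fails, discard the summands of these two kinds. Each remaining summand has mean slope greater than $s$. Let $N$ be a common multiple of their integers in the proof of Theorem \ref{main}, and let $K$ be any number field containing their fields $K_0$. Choose $M$ as in the proof of Theorem \ref{tech} for a summand whose Weyl group has the largest order. Lemma \ref{finite} applies to every summand with this $M$, and we may use a common $n_0$. Adding, we obtain a formula \eqref{sum} with $h\ge1$ in which every $\kappa_i$ has the sign of $-k$. The rest of that proof gives $S_n\notin K$ for some $n$, so (ii) fails.
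\end{proof}

\section{Splitting Fields}

Here we prove Theorem \ref{split}. Results of this kind are known in many settings, and our argument for part (ii) follows the method of Chavdarov \cite{Cv}, Prasad and Rapinchuk \cite{PR}, and Jouve, Kowalski and Zywina \cite{JKZ}. We use two consequences of Lafforgue's proof of the Langlands correspondence.

The first is Deligne's finiteness theorem \cite[Th\'eor\`eme 3.1]{De2}: if all Frobenius eigenvalues of a lisse sheaf on a variety over a finite field are algebraic, then all its Frobenius traces lie in one number field. The second is due to Chin \cite{Ch}. We use it in the form given in \cite[Theorem 6.5 and Proposition 6.6]{BHKT}.

\begin{theorem}\label{chin}
Let $C$ be a smooth, geometrically connected curve over a finite field of characteristic $p$. Let $\bar G$ be a split semisimple group, and let $\bar\rho:\pi_1(C)\to\bar G(\Qb_\ell)$ be continuous with Zariski dense image. Then there are a number field $E'$ and, for each finite place $v\nmid p$ of $\Qb$, a continuous homomorphism $\rho_v:\pi_1(C)\to\bar G(E'_v)$ with Zariski dense image, with the following property. For every closed point of $C$, the semisimple conjugacy class of Frobenius under $\bar\rho$ is defined over $\Qb$ and coincides with its class under each $\rho_v$.
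\end{theorem}

Let $X'\to X$ be the connected finite \'etale Galois cover with $\pi_1(X')=\rho^{-1}(G)$.

\begin{proof}[Proof of Theorem \ref{split}(i)]
Every representation of $G$ gives a lisse sheaf on $X'$. Its Frobenius eigenvalues are monomials in those of $\cF$ and their inverses, so they are algebraic. The representation ring $\Z[\Lambda]^W$ of $G$ is finitely generated. By Deligne's theorem, one number field $K_0\supseteq E$ therefore contains the Frobenius traces of all these sheaves.

If $x\in X(\F_{q^n})$, then $\Fr_x^m$ is the image of Frobenius at a point of $X'(\F_{q^{nm}})$ above $x$. Let $t:\Lambda\to\Qb^{\,*}$ represent its semisimple class in $G$. Then $t$ maps $\Z[\Lambda]^W$ into $K_0$. So for $\sigma\in\Gal(\Qb/K_0)$ the homomorphisms $t$ and $\sigma\circ t$ agree on $\Z[\Lambda]^W$. Since the invariants separate $W$-orbits, $\sigma\circ t$ lies in the $W$-orbit of $t$. We may take $t_x=t^{k/m}$, and the same then holds for $t_x$. Finally, $[M_x:K]$ is the size of the orbit of $t_x$ under $\Gal(\Qb/K)$.
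\end{proof}

\begin{proof}[Proof of Theorem \ref{split}(ii)]
Let $U\subseteq X$ be dense and open. We may assume it affine. Let $U'$ be its inverse image in $X'$. Let $\bar G$ be the split form of the simple adjoint group $G/\mathbb G_m$, and let $\bar\rho:\pi_1(U')\to\bar G(\Qb_\ell)$ be induced by $\rho$.

The image of the geometric fundamental group under $\bar\rho$ is Zariski dense. It is a compact $\ell$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{Se2}. By Bertini's theorem there is a smooth, geometrically connected curve $C$ in $U'$, defined over a finite extension of $\F_q$, over which the cover given by the Frattini quotient stays geometrically connected. Then $\bar\rho(\pi_1(C))$ contains the whole geometric image, and Theorem \ref{chin} applies.

For each conjugacy class $c$ of $W$ choose a prime $\ell_c\ne p$ which splits completely in $KE'$, with the $\ell_c$ distinct. Choose a place $v_c$ of $\Qb$ above $\ell_c$. The group $\Pi_c=\rho_{v_c}(\pi_1(C))$ is a compact, Zariski dense subgroup of $\bar G(\Q_{\ell_c})$. Its Lie algebra is thus a nonzero ideal in the simple Lie algebra of $\bar G$, so $\Pi_c$ is open. Some open subgroup of $\pi_1(C)$ has pro-$\ell_c$ image in $\Pi_c$ for every $c$. The image of this subgroup in $\prod_c\Pi_c$ is pronilpotent, so it is the product of its projections. Hence the image of $\pi_1(C)$ in $\prod_c\bar G(\Q_{\ell_c})$ is open.

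The split group $\bar G$ has an unramified maximal torus $T_c$ over $\Q_{\ell_c}$ on whose characters the Frobenius automorphism acts through an element of $c$. One obtains it by lifting a torus of this type from $\F_{\ell_c}$. Call an element of a maximal torus strongly regular if its stabilizer in the Weyl group is trivial. Let $\Omega_c$ be the set of $g\in\bar G(\Q_{\ell_c})$ such that $g^k$ is conjugate in $\bar G(\Q_{\ell_c})$ to a strongly regular element of $T_c(\Q_{\ell_c})$. The set $\Omega_c$ is open, since conjugation $\bar G\times T_c\to\bar G$ is a submersion at such elements. It meets every neighborhood of $1$, since every neighborhood of $1$ in $T_c(\Q_{\ell_c})$ is Zariski dense in $T_c$. By the Chebotarev density theorem there is a closed point of $C$ whose Frobenius maps into $\Omega_c$ for all $c$. Let $x$ be the resulting point of $U$.

Let $\bar t$ be the restriction of $t_x$ to the root lattice. It represents the semisimple class of $\Fr_x^k$ in $\bar G$, so by Theorem \ref{chin} it is strongly regular. By part (i), the rule $\sigma\circ\bar t=\bar t\circ w_\sigma$ defines a homomorphism $\Gal(M_x/K)\to W$. Over $\Qb_{\ell_c}$ the element $\bar t$ is conjugate to a $\Q_{\ell_c}$-rational point of $T_c$. A Frobenius element at $v_c$, which fixes $K$, therefore maps into the class $c$. So the image of the homomorphism meets every conjugacy class of $W$. By Jordan's lemma the image is $W$, and $[M_x:K]=|W|$.
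\end{proof}

\section{Hyperkloosterman Sums}

To apply Theorem \ref{tech} for a prescribed $k$ we must control the roots of unity in condition (T). We say that $H$ is \emph{standard} if it is $SL_r$, $Sp_r$, $SO_r$ with $r\ne2,4$, or $G_2$ with $r=7$, in its usual representation. In these cases the weights $\chi_i$ are distinct, and those different from $\delta$ form a single $W$-orbit. Moreover $m=1$, except that $m=2$ for $SO_r$ with $r$ even.

An eigenvalue $\alpha$ at a full point $x$ will be called \emph{extremal} if $\alpha^k=t_x(\chi_i)$ with $\chi_i\ne\delta$. Every eigenvalue of slope different from $\mu$ is extremal. For $SL_r$ and $Sp_r$ all eigenvalues are extremal.

\begin{lemma}\label{roots}
Let $H$ be standard. Let $\alpha$ and $\alpha'$ be extremal eigenvalues at full points $x,x'\in X(\F_{q^n})$, and suppose that $\zeta=\alpha'/\alpha$ is a root of unity. Then $\zeta\in E$, and multiplication by $\zeta$ carries the extremal eigenvalues at $x$ onto those at $x'$.
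\end{lemma}

\begin{proof}
By Lemma \ref{full}(ii), no quotient of two different eigenvalues at $x$ is a root of unity. The conjugates of $\alpha$ over $E$ are eigenvalues at $x$, so $E(\alpha^j)=E(\alpha)$ for all $j\ne0$. The same holds for $\alpha'$. Hence $E(\alpha)=E(\alpha')$, and this field contains $\zeta$.

By Lemma \ref{full}(i), the conjugates of $\alpha$ over $K$ are exactly the extremal eigenvalues at $x$. There are at least two of them, so no nonzero power of $\alpha$ lies in $K$. If there is a non-extremal eigenvalue, its $kr$-th power is $\det\Fr_x^k\in E$, so it is not conjugate to $\alpha$ over $E$. Thus $\alpha$ has the same conjugates over $E$ as over $K$, and $E(\alpha)\cap K=E$. But $\zeta\in K_0\subseteq K$, so $\zeta\in E$. The last assertion follows on conjugating the equation $\alpha'=\zeta\alpha$ over $E$.
\end{proof}

Fix $r\ge2$ and a primitive $p$-th root of unity $\zeta_p$. For $Q=q^n$ and $\lambda\in\F_Q^*$ let
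\[ \Kl_r(\lambda)=\sum_{\substack{y_1,\dots,y_r\in\F_Q^*\\ y_1\cdots y_r=\lambda}}\zeta_p^{\Tr_{\F_Q/\F_p}(y_1+\cdots+y_r)}. \]
By Deligne's theorem \cite[Theorem 4.1.1]{Ka}, $(-1)^{r-1}\Kl_r(\lambda)$ is the trace of $\Fr_\lambda$ on a lisse sheaf $\cF$ of rank $r$ on $X=\mathbb G_m$, pure of weight $r-1$. Its eigenvalues are algebraic integers, and they may be labelled $\omega_0(\lambda),\dots,\omega_{r-1}(\lambda)$ so that $\omega_i(\lambda)$ has slope $i$. This is due to Sperber \cite{Sp} for $p>r+1$, and we use it for all $p$ as proved by Adolphson and Sperber \cite[Theorem 1.7]{AS}. Galois conjugation only changes the choice of $\zeta_p$. So $\cF$ is admissible with $E=\Q(\zeta_p)$, the slopes $0,\dots,r-1$ are generic, and $\mu=(r-1)/2$.

By Katz \cite[Theorem 11.1]{Ka}, the geometric monodromy group is $Sp_r$ if $r$ is even, and $SL_r$ if $r$ and $p$ are odd. If $r$ is odd and $p=2$ it is $SO_r$, or $G_2$ when $r=7$. In every case $H$ is standard and $m=1$.

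\begin{theorem}\label{kloos}
Let $p$ be any prime, let $r\ge2$, let $0\le i\le r-1$, and let $k$ be any nonzero integer. If $p=2$ and $i=(r-1)/2$, then
\[ L_i(k,T)=\prod_{\lambda\in|\mathbb G_m|}\big(1-\omega_i(\lambda)^kT^{\deg\lambda}\big)^{-1} \]
is rational. In every other case its coefficients generate an infinite extension of $\Q$, and it satisfies no nontrivial algebraic differential equation over $\C_p(T)$. In particular, the unit root $L$-function $L_0(k,T)$ is never rational.
\end{theorem}

\begin{proof}
Suppose first that $p=2$ and $r$ is odd. The sums are then real, so $\alpha\mapsto Q^{r-1}/\alpha$ permutes the eigenvalues. Comparing slopes, we find $\omega_h\omega_{r-1-h}=Q^{r-1}$ for all $h$. Hence $\omega_\mu(\lambda)=Q^{-\mu(r-1)}\det\Fr_\lambda$. So $L_\mu(k,T)$ is the $L$-function of a lisse sheaf of rank one, and it is rational.

For the remaining cases we may assume $q>2$. Put $\pi=\zeta_p-1$. Then $\pi^2$ divides both $Q$ and $p\pi$, and $\zeta_p^b\equiv1+b\pi\pmod{\pi^2}$. In the sum $\Kl_r(\lambda)$ each $y_h$ takes every value in $\F_Q^*$ equally often, and the elements of $\F_Q^*$ add up to zero. Therefore
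\[ \Kl_r(\lambda)\equiv(Q-1)^{r-1}\equiv(-1)^{r-1}\pmod{\pi^2}. \]
Since $\ord\omega_h\ge\ord Q$ for $h\ge1$, we obtain the $p$-adic congruence
\begin{equation}\label{cong}
\omega_0(\lambda)\equiv1\pmod{\pi^2}.
\end{equation}

We now check (T) for $s=i$ and any $K\supseteq K_0$. Outside the case already treated, $\omega_i$ is extremal at every full point, and so is $\omega_0$. Suppose that $\omega_i(\lambda')=\zeta\omega_i(\lambda)$ for full points $\lambda,\lambda'\in\F_Q^*$ and a root of unity $\zeta$. By Lemma \ref{roots}, $\zeta\in\Q(\zeta_p)$ and $\zeta\omega_0(\lambda)$ is an eigenvalue at $\lambda'$. This eigenvalue is a unit, so it is $\omega_0(\lambda')$. By \eqref{cong}, $\zeta\equiv1\pmod{\pi^2}$. The roots of unity in $\Q(\zeta_p)$ are the $\pm\zeta_p^b$, and the only one satisfying this congruence is $1$. Thus (T) holds for every $k\ne0$. If $i\ne\mu$, Theorem \ref{tech} shows that no number field contains all the $S_n$.

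It remains to treat $i=\mu$ with $r$ and $p$ odd, so that $H=SL_r$. Take $M=M_\lambda$ for a full point $\lambda$. At no point are all the slopes equal, so Lemma \ref{finite} applies. It gives the formula \eqref{sum}, with $\beta_a=\omega_\mu(x_a)^k$ for a finite nonempty family of full points $x_a\in X(\F_{q^{n_0}})$. The group $\Gamma$ acts on the eigenvalues at $x_a$ as the full symmetric group. The permutation representation is the sum of the trivial representation and $R$, so
\[ e(\beta_a^j)=\beta_a^j-\frac1r\sum_{h=0}^{r-1}\omega_h(x_a)^{kj}. \]
Put $z_{ah}=\omega_h(x_a)^k/|\beta_a|$. Then $\ord z_{ah}=kn_0(h-\mu)$. By Lemma \ref{phase}, for any real $\epsilon$ we can choose $j$ so that all the numbers $|\beta_a|^{-j}e(\beta_a^j)$ are as close as we like to
\[ 1-\frac1r\sum_{h=0}^{r-1}\exp\big(\sqrt{-1}\,\epsilon kn_0(h-\mu)\big). \]
For small $\epsilon\ne0$ this has positive real part. Hence $\phi(S_{n_0j})\ne0$ and $S_{n_0j}\notin K$. The assertion on differential equations follows in all cases from Lemma \ref{hurwitz}.
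\end{proof}

By Wan's theorem \cite{W1}, each $L_i(k,T)$ is a quotient of $p$-adic entire functions. Such a quotient is rational if it has only finitely many zeros and poles. So each non-rational function in Theorem \ref{kloos} has infinitely many zeros or infinitely many poles, after all cancellation.

One can say a little more by arguing as in \cite{LW}. The product $\prod_iL_i(k,T)$ is the $L$-function of an Adams operation of $\cF$, so it is rational. If every factor had finitely many poles, then every factor would also have finitely many zeros, and conversely. Thus for every $p$, $r$ and $k\ne0$, some $L_i(k,T)$ has infinitely many poles and some $L_i(k,T)$ has infinitely many zeros.

\section{Hypersurfaces}

In this section the characteristic polynomials have rational coefficients, and only a sign remains to be controlled.

\begin{theorem}\label{even}
Let $\cF$ be admissible with $E=\Q$, and let $H$ be standard. Then Theorem \ref{main} holds with $N=2$. Suppose in addition that $H=Sp_r$ and that, after a finite extension of $\F_q$, the traces of all the $\Fr_x$ are integers lying in one nonzero residue class modulo an odd prime. Then Theorem \ref{main} holds with $N=1$.
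\end{theorem}

\begin{proof}
We have $m\le2$. By Lemma \ref{roots}, the root of unity $\zeta=\alpha'/\alpha$ in (T) is $\pm1$. So (T) holds for every even $k\ne0$. In the second case $m=1$ and all eigenvalues are extremal. If $\zeta=-1$, Lemma \ref{roots} gives $\Tr\Fr_{x'}=-\Tr\Fr_x$, contrary to the congruence. So (T) holds for every $k\ne0$. Now apply Theorem \ref{tech} and Lemma \ref{hurwitz}.
\end{proof}

We give two applications. For the first, let $p$ be odd and let $X$ be the space of smooth projective hypersurfaces of dimension $\nu\ge1$ and degree $d\ge3$, with $(\nu,d)\ne(2,3)$. Let $\cF$ be the primitive middle cohomology. Its geometric monodromy group is $Sp_r$ for $\nu$ odd, and $O_r$ with $r>4$ for $\nu$ even \cite[Theorem 11.4.9]{KS}. The general hypersurface is ordinary \cite{Il}, so the generic slopes are the integers $i$ whose primitive Hodge number $h^{i,\nu-i}$ is nonzero. Since $\mu=\nu/2$, Theorem \ref{even} gives the following.

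\begin{theorem}
For this family, let $i\ne\nu/2$ be an integer with $h^{i,\nu-i}\ne0$, and let $k\ne0$ be even. Then the coefficients of $L_i(k,T)$ generate an infinite extension of $\Q$. When $d\ge\nu+2$ this applies to the unit root $L$-function.
\end{theorem}

For the second, let $d\ge3$ be prime to $p$, and let $X$ be the open set $\lambda^d\ne d^d$ of the affine line. Consider the hypersurfaces
\[ Y_\lambda:\quad y_1+\cdots+y_d=\lambda,\qquad y_1\cdots y_d=1. \]
These are the toric models of the mirrors of the Dwork hypersurfaces, and $d=5$ gives the mirror quintic. By Rojas-Le\'on and Wan \cite[Theorem 2.1]{RW}, the non-constant part of their cohomology is a lisse sheaf $\cF$ on $X$ of rank $d-1$, pure of weight $d-2$, such that
\begin{equation}\label{count}
\#Y_\lambda(\F_Q)=\frac{(Q-1)^{d-1}+(-1)^d}{Q}+(-1)^d\Tr\Fr_\lambda.
\end{equation}
The geometric monodromy group is $Sp_{d-1}$ for $d$ odd and $O_{d-1}$ for $d$ even. The eigenvalues are algebraic integers and $X$ is a curve, so $\cF$ is admissible with $E=\Q$. For all but finitely many $\lambda$ there is exactly one unit root \cite[\S1]{RW}. Thus $0$ is a generic slope, and it differs from $\mu=(d-2)/2$.

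\begin{theorem}
The coefficients of the unit root $L$-function $L_0(k,T)$ of the family $Y_\lambda$ generate an infinite extension of $\Q$ for every even $k\ne0$. If $d$ is prime, this holds for every $k\ne0$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{even}. Let $d$ be prime, hence odd, and enlarge $\F_q$ so that $q\equiv1\pmod d$. The cyclic permutation of the coordinates has order $d$. A fixed point $(y,\dots,y)$ on $Y_\lambda$ would satisfy $y^d=1$ and $dy=\lambda$, which is impossible because $\lambda^d\ne d^d$. Hence $d$ divides $\#Y_\lambda(\F_Q)$, and \eqref{count} gives $\Tr\Fr_\lambda\equiv-1\pmod d$. The second part of Theorem \ref{even} now applies.
\end{proof}

The restriction to even $k$ in the first part of Theorem \ref{even} cannot be dropped. For $p$ odd, consider the elliptic curves $uy^2=x(x-1)(x-\lambda)$, with parameters $u\ne0$ and $\lambda\ne0,1$. Here $H=SL_2$, and $0$ is a generic slope. The eigenvalues at $(u,\lambda)$ are those at $(1,\lambda)$ multiplied by the quadratic character of $u$. Summing over $u$ shows that $L_0(k,T)=1$ for every odd $k$.

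Three questions are not settled by our method. We do not treat odd $k$ for the family of all smooth hypersurfaces. We do not treat tensor products of sheaves of simple type, for which the Weyl group need not have a faithful irreducible representation. Finally, we do not show that a given $L_s(k,T)$ has both infinitely many zeros and infinitely many poles.

\end{document}
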